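\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}
\def\O{\mathrm{O}}
\def\sgn{\operatorname{sgn}}
\let\set\mathbb

\title{A Dichotomy for Inhomogeneous Lattice Walks\\ in the Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider walks in the quarter plane whose step set changes periodically in time.
For every family of nonsingular small step sets, we show that either all periodic
schedules formed from the family have a D-finite generating function, or almost none has.
The first case occurs if and only if the step sets are symmetric about a common coordinate axis
or have the same finite group. One ingredient is that Kreweras and reverse Kreweras steps
with noncommuting matrix weights have an algebraic generating function.
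Our sufficient conditions also apply to space-inhomogeneous walks. They prove
D-finiteness for at least 4495 of the models tabulated by Buchacher and Kauers,
who had guessed differential equations for 6387.
\end{abstract}

\section{Introduction}

For walks in the quarter plane with a fixed set of small steps, the nature of the generating function
can be read off from a group. Bousquet-M\'elou and Mishna~\cite{BMM} found that 23 of the 79
essentially different models have a finite group, and proved D-finiteness for 22 of them.
The last one, Gessel's model, was settled by Bostan and Kauers~\cite{BoKa}.
For the 51 nonsingular models with an infinite group, Bostan, Raschel and Salvy~\cite{BRS}
deduced from the work of Denisov and Wachtel~\cite{DW} that already the series counting excursions is not D-finite.
The classification has since been extended to weighted steps~\cite{DEPR} and, in part, to longer steps~\cite{BBMM}.

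No comparable result is available when the step set depends on time or position.
Such models were studied by D'Arco et al.~\cite{DLM}, and they arise in the enumeration of planar structures~\cite{FNS}.
Buchacher and Kauers~\cite{BK} began to investigate them systematically. They proved that periodic models in a half-space
are always algebraic. In the quarter plane, they examined 49276 models of period two by computer and guessed
differential equations for 6387 of them. They proved D-finiteness in two examples,
pointed out that a theory is missing, and asked for explanations of the other cases.

In the present paper, we develop such a theory for time-inhomogeneous walks of arbitrary period.
We determine which nonsingular step sets can be mixed freely without losing D-finiteness, and we show
that in every other family almost all schedules fail to be D-finite (Section~\ref{sec:2}).
For families with a single member, this is the classification recalled above.
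The positive half rests on a theorem about functional equations with matrix coefficients (Section~\ref{sec:3}).
Its most delicate case is that of Kreweras steps, where the orbit sum used in~\cite{BK} vanishes.
For the negative half, we follow the exponent of~\cite{BRS} as the frequencies of the step sets vary (Section~\ref{sec:4}).
We then give a second source of algebraic models (Section~\ref{sec:5}) and return to the tables of~\cite{BK} (Section~\ref{sec:6}).

Our results stop short of deciding every single schedule: those whose frequencies lie on a certain
hypersurface remain open. For space-inhomogeneous models, we only obtain sufficient conditions for D-finiteness.

\section{Time-Inhomogeneous Lattice Walks in the Quarter Plane}\label{sec:2}

All walks start at the origin and stay in $\set Z_{\geq0}^2$. We write $\bar x=1/x$ and $\bar y=1/y$,
and we identify a step set $S\subseteq\{-1,0,1\}^2\setminus\{(0,0)\}$ with the Laurent polynomial $\sum_{(u,v)\in S}x^uy^v$.
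It is called \emph{nonsingular} if the origin is an interior point of its convex hull.
There are 131 nonsingular step sets, or 74 up to exchanging $x$ and~$y$.

Let $\mathcal F$ be a nonempty family of nonsingular step sets. A \emph{schedule} of length $m$ over $\mathcal F$ is a word
$(S_0,\dots,S_{m-1})\in\mathcal F^m$. It defines the model in which a walk of length $n$ must continue with a step from $S_{n\bmod m}$.
We write $k_S$ for the number of occurrences of $S$ in the schedule, and $k=(k_S)_{S\in\mathcal F}$.
The coefficient of $x^iy^jt^n$ in the generating function $F(x,y,t)$ is the number of walks of length $n$ ending at $(i,j)$.
If $F(x,y,t)$ is D-finite, then so is the series $F(0,0,t)$, which counts \emph{excursions}.

We need names for the tandem and Kreweras step sets and their reversals,
\[
 T=y+\bar x+x\bar y,\qquad T^*=\bar y+x+\bar xy,\qquad K=xy+\bar x+\bar y,\qquad K^*=\bar x\bar y+x+y,
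\]
and for the step sets $B=x+\bar x+x\bar y+\bar xy$ of Gouyou-Beauchamps and $G=x+\bar x+xy+\bar x\bar y$ of Gessel.
We call $\mathcal F$ \emph{admissible} if one of the following conditions holds.
\begin{enumerate}
\item[(A1)] All members are invariant under $x\mapsto\bar x$, or all are invariant under $y\mapsto\bar y$.
\item[(A2)] $\mathcal F\subseteq\{T,T^*,T+T^*\}$.
\item[(A3)] $\mathcal F\subseteq\{K,K^*,K+K^*\}$.
\item[(A4)] $\mathcal F$ has a single member, which is $B(x,y)$, $B(y,x)$, $G(x,y)$ or $G(y,x)$.
\end{enumerate}
In the terminology of~\cite{BMM}, the members are symmetric about a common coordinate axis or have the same finite group.

\begin{example}\label{ex:1}
  The family $\{K,K^*\}$ is admissible. The family $\{x+\bar x+y+\bar y,\ G\}$ is not,
  although each of its members has a D-finite generating function.
\end{example}

The next theorem is our main result.

\begin{thm}\label{thm:1}
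  Let $\mathcal F$ be a nonempty family of nonsingular small step sets.
  \begin{enumerate}
  \item[(a)] If $\mathcal F$ is admissible, then $F(x,y,t)$ is D-finite for every schedule over~$\mathcal F$.
    In case {\rm(A3)}, it is algebraic.
  \item[(b)] If $\mathcal F$ is not admissible, then $F(0,0,t)$ is D-finite for at most a fraction $\O(m^{-1/2})$
    of the schedules of length~$m$. More precisely, there is a nonzero homogeneous polynomial~$\Pi$, depending only on~$\mathcal F$,
    such that $F(0,0,t)$ is not D-finite whenever $\Pi(k)\neq0$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (a) In case (A4), the model is homogeneous, and the claim is proved in~\cite{BMM,BoKa}.
  The other cases follow from Theorem~\ref{thm:sym} below, applied to the $m\times m$ matrix which has
  $S_r$ at position $(r,r+1\bmod m)$ and zeros elsewhere.

  (b) The polynomial $\Pi$ is provided by Theorem~\ref{thm:angle}. Let $q=|\mathcal F|$. If $q=1$, then $\Pi(k)$ is never zero,
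  so let $q\geq2$. By Stirling's formula, there is a constant $C$ such that the fraction of schedules of length $m$
  with a given vector $k$ is at most
  \[
    Cm^{-(q-1)/2}\exp\Bigl(-\frac1{Cm}\sum_S(k_S-m/q)^2\Bigr).
  \]
  On the hyperplane $\sum_S k_S=m$, we may regard $\Pi$ as a nonzero polynomial in $q-1$ coordinates.
  Cut $\set Z^{q-1}$ into cubes of side $s=\lceil\sqrt m\,\rceil$. Each cube contains at most $s^{q-2}\deg\Pi$ zeros of~$\Pi$,
  and the maxima of the exponential factor over the cubes have a sum which is bounded independently of~$m$.
  The total is therefore $\O(m^{-1/2})$.
\end{proof}

In particular, if a family with two members is not admissible, then only finitely many ratios of their frequencies can lead to a D-finite series.

\section{Systems with Symmetries}\label{sec:3}

In this section, we allow any inhomogeneity with finite memory. A model is given by finitely many \emph{states} and a square matrix
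$\mathbf A(x,y)=\sum_{u,v}\mathbf A_{u,v}x^uy^v$ of Laurent polynomials. The entry of $\mathbf A_{u,v}$ at position $(r,s)$
is the weight, a rational number, of taking the step $(u,v)$ while passing from state $r$ to state~$s$.
All the periodic inhomogeneities of~\cite{BK}, in time and in space, are of this form, with residue classes as states.
Let $\mathbf e$ be the unit row vector of the initial state, and let $\mathbf f$ be the row vector of the generating functions
for the various final states. Then $F$ is the sum of the components of~$\mathbf f$, and
$\mathbf f=\mathbf e+t[x^{\geq0}y^{\geq0}]\,\mathbf f\mathbf A$.
For small steps, the vector $\mathbf g=xy\,\mathbf f$ therefore satisfies
\begin{equation}\label{eq:kernel}
  \mathbf g(x,y)\,(\mathbf I-t\mathbf A(x,y))=xy\,\mathbf e-\mathbf a(x)-\mathbf b(y),
\end{equation}
where the components of $\mathbf a$ and $\mathbf b$ are in $\set Q[x][[t]]$ and $\set Q[y][[t]]$, respectively.

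We will use two known facts. The first is Thm.~2 of~\cite{BK}: if $\set K$ is a field of characteristic zero,
$\Delta\mathbf h=(\mathbf h(y)-\mathbf h(0))/y$, and the vector $\mathbf c$ and the finitely many matrices $\mathbf C_i$ have entries in $\set K[y,t]$,
then the power series solution of
\begin{equation}\label{eq:half}
  \mathbf h=\mathbf c+t\sum_i(\Delta^i\mathbf h)\,\mathbf C_i
\end{equation}
has algebraic components. The second is a standard consequence of Lipshitz's theorem on diagonals~\cite{Lip}:
taking the positive part in $x$ or $y$ of an algebraic or D-finite series in $\set Q[x,\bar x,y,\bar y][[t]]$, in which the exponents
of $x$ and $y$ grow at most linearly with that of~$t$, gives a D-finite series.

\begin{thm}\label{thm:sym}
  Consider a model with small steps and any number of states.
  \begin{enumerate}
  \item[(a)] If $\mathbf A$ is invariant under $x\mapsto\bar x$ or under $y\mapsto\bar y$, then $F$ is D-finite.
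  \item[(b)] If $\mathbf A=\mathbf M_0+\mathbf M_1T^*+\mathbf M_2T$ for constant matrices $\mathbf M_i$, then $F$ is D-finite.
  \item[(c)] If $\mathbf A=\mathbf M_0+\mathbf M_1K^*+\mathbf M_2K$ for constant matrices $\mathbf M_i$, then $F$ is algebraic.
  \end{enumerate}
\end{thm}

Parts (a) and (b) are matrix versions of arguments in~\cite{BMP} and~\cite{BMM}, and the two examples solved in~\cite{BK}
are instances of~(a). For part~(c), we start from the half-orbit sum of~\cite{BM,BMM}. In the scalar case, that method ends with
the factorization of the square root of a polynomial. Here the matrices need not commute, so we pass to a spectral curve,
as in Khrapkov's approach to matrix Wiener--Hopf problems. On this curve we square the equation and obtain two expressions for one function,
much as in the method of invariants~\cite{BBMR}. This proves algebraicity in $x$ and $y$ for fixed numerical weights (Lemma~\ref{lem:1}).
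Afterwards, we let the weights vary (Lemma~\ref{lem:2}).

For the two lemmas, we absorb $t$ into $M=(\mathbf M_0,\mathbf M_1,\mathbf M_2)$ and regard the entries of these $n\times n$ matrices
as real parameters. Let $U$ be an open cube around $M=0$ on which the operator norms satisfy $\sum_{u,v}\|\mathbf A_{u,v}\|<1/9$.
For $M\in U$, the right hand side of
\begin{equation}\label{eq:fix}
  \mathbf g=xy\,\mathbf e+[x^{>0}y^{>0}]\,\mathbf g\mathbf A
\end{equation}
is a contraction for the norm $\sum_{i,j}\|\mathbf g_{i,j}\|R^{i+j}$, for every $R\in[1,3]$.
Hence \eqref{eq:fix} has a unique solution $\mathbf g_M$ with summable coefficients. It is holomorphic for $|x|,|y|<3$ and analytic in~$M$.
Moreover, $\mathbf I-\mathbf A$ is invertible for $1/3\leq|x|,|y|\leq3$.

With $z=\bar x\bar y$, we have $K^*=x+y+z$ and $K=\bar x+\bar y+\bar z$, so $\mathbf A$ is symmetric in $x,y,z$. Setting $\sigma=y+z$ and using $\bar y+\bar z=x\sigma$, we get
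\[
  \mathbf I-\mathbf A=\mathbf P(x)-\sigma\mathbf Q(x),\qquad
  \mathbf P=\mathbf I-\mathbf M_0-x\mathbf M_1-\bar x\mathbf M_2,\qquad \mathbf Q=\mathbf M_1+x\mathbf M_2.
\]
We call $M$ \emph{generic} if the polynomial $\det(\mathbf P-\mu\mathbf Q)\in\set C(x)[\mu]$ has $n$ distinct roots.
This is a Zariski open condition. It holds when $\mathbf M_0=\mathbf M_2=0$ and $\mathbf M_1$ is diagonal with distinct nonzero entries,
so the generic $M$ form a dense open subset of~$U$.

\begin{lem}\label{lem:1}
  If $M\in U$ is generic, then the components of $\mathbf g_M$ are algebraic over $\set C(x,y)$.
\end{lem}
\begin{proof}
  Write $\mathbf g=\mathbf g_M$. By uniqueness, $\mathbf g(x,y)=\mathbf g(y,x)$, so we can take $\mathbf b=\mathbf a$ in~\eqref{eq:kernel}.
  The vector $\mathbf a(x)$ is holomorphic for $|x|<3$. Let $1/2<|x|<2$ and $|y|=1$.
  Adding the equations for $(x,y)$ and $(x,z)$ and subtracting the one for $(y,z)$ gives
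  \begin{equation}\label{eq:halforbit}
    \bigl(\mathbf g(x,y)+\mathbf g(x,z)-\mathbf g(y,z)\bigr)(\mathbf P-\sigma\mathbf Q)=(x\sigma-\bar x)\mathbf e-2\mathbf a(x).
  \end{equation}
  For fixed~$x$, the series $\mathbf g(x,y)$ contains only positive powers of $y$, and $\mathbf g(x,z)$ only negative ones.
  The constant term of $\mathbf g(y,z)$ with respect to $y$ is $\mathbf d(\bar x)=\sum_i\mathbf g_{i,i}\bar x^i$,
  which is holomorphic for $|x|>1/2$, including $x=\infty$.

  Let $\mathcal Y$ be the compact Riemann surface of an irreducible factor of $\det(\mathbf P-\mu\mathbf Q)$,
  and let $\mathbf v\neq0$ be a column vector of meromorphic functions on $\mathcal Y$ with $\mathbf P\mathbf v=\mu\mathbf Q\mathbf v$.
  Then $(\mathbf P-\sigma\mathbf Q)\mathbf v=(\mu-\sigma)\mathbf Q\mathbf v$. Consider a point of $\mathcal Y$ with $1/2<|x|<2$ at which $\mu$ and $\mathbf v$ are finite.
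  As $\mathbf I-\mathbf A$ is invertible, $\mu-\sigma=\mu-y-\bar x\bar y$ has no zero with $1/3\leq|y|\leq3$.
  Its two zeros have the product $\bar x$, so exactly one of them lies in the unit disk.
  By the residue theorem, the mean value $J$ of $1/(\mu-\sigma)$ over $|y|=1$ satisfies $J^2=1/(\mu^2-4\bar x)$.

  Now multiply \eqref{eq:halforbit} by $\mathbf v/(\mu-\sigma)$ from the right, write $x\sigma=x\mu-x(\mu-\sigma)$,
  and take the mean value over $|y|=1$. The result is
  \[
    \bigl(x\mathbf e-\mathbf d(\bar x)\mathbf Q\bigr)\mathbf v=J\cdot\bigl((x\mu-\bar x)\mathbf e-2\mathbf a(x)\bigr)\mathbf v.
  \]
  Squaring gives
  \[
    (\mu^2-4\bar x)\Bigl(\bigl(x\mathbf e-\mathbf d(\bar x)\mathbf Q\bigr)\mathbf v\Bigr)^2=\Bigl(\bigl((x\mu-\bar x)\mathbf e-2\mathbf a(x)\bigr)\mathbf v\Bigr)^2.
  \]
  The left hand side is meromorphic on the part of $\mathcal Y$ where $|x|>1/2$, including the points over~$\infty$,
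  and the right hand side on the part where $|x|<2$. Together they define a meromorphic function on~$\mathcal Y$,
  and such a function is algebraic over $\set C(x)$. Hence $\mathbf a(x)\mathbf v$ is algebraic.

  This holds for each of the $n$ roots~$\mu$. The corresponding vectors $\mathbf v$ are eigenvectors of $\mathbf Q^{-1}\mathbf P$
  for distinct eigenvalues, so they are linearly independent. Therefore $\mathbf a$ is algebraic, and by~\eqref{eq:kernel} so is~$\mathbf g$.
\end{proof}

Next, we show that the dependence on the weights is algebraic as well. We use the basic facts about semialgebraic sets and Nash functions~\cite[Ch.~2 and~8]{BCR}.

\begin{lem}\label{lem:2}
  The components of $(x,y,M)\mapsto\mathbf g_M(x,y)$ are algebraic over $\set R(x,y,M)$.
\end{lem}
\begin{proof}
  Let $D$ be the bidisk $|x|,|y|<2$, and identify $\set C$ with $\set R^2$. For generic $M\in U$, the map $\mathbf g_M$ is holomorphic and algebraic on~$D$,
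  so its graph is semialgebraic. For $N\in\set N$, consider the subsets of $D\times\set C^n$ which can be defined by sign conditions
  on at most $N$ polynomials of degree at most~$N$. They form finitely many semialgebraic families, parametrized by the coefficients of the polynomials.
  Let $U_N$ be the set of all $M\in U$ for which the graph of $\mathbf g_M$ is one of them.

  The map $\mathbf g_M$ is the only holomorphic map $\mathbf g\colon D\to\set C^n$ which vanishes on both axes
  and satisfies $\partial_x\partial_y\bigl(\mathbf g(\mathbf I-\mathbf A)-xy\,\mathbf e\bigr)=0$ for $xy\neq0$.
  Indeed, any such map has summable Taylor coefficients and solves~\eqref{eq:fix}.
  That a member of one of our families is the graph of a map with these properties is a first-order statement over the reals.
  By the Tarski--Seidenberg theorem, $U_N$ is semialgebraic, and so is the map $(x,y,M)\mapsto\mathbf g_M(x,y)$ on $D\times U_N$.

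  The union of the sets $U_N$ contains all generic~$M$. A semialgebraic set without interior has measure zero, so some $U_N$ contains an open set~$U'$.
  On $(-2,2)^2\times U'$, each component of our map is semialgebraic and thus satisfies a nontrivial polynomial equation.
  By analyticity, this equation holds on all of $(-2,2)^2\times U$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sym}]
  (a) Suppose that $\mathbf A(\bar x,y)=\mathbf A(x,y)$, and let $\mathbf h=\bar y(\mathbf g(x,y)-\mathbf g(\bar x,y))$.
  Subtracting from \eqref{eq:kernel} its image under $x\mapsto\bar x$ removes $\mathbf b(y)$, and extracting positive powers of $y$ removes the terms involving~$\mathbf a$.
  This leaves $\mathbf h=(x-\bar x)\mathbf e+t[y^{\geq0}]\,\mathbf h\mathbf A$, which has the form~\eqref{eq:half} with $\set K=\set Q(x)$.
  So $\mathbf h$ is algebraic, and $\mathbf g=y[x^{>0}]\mathbf h$ is D-finite.

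  (b) Both $T$ and $T^*$ are invariant under $(x,y)\mapsto(\bar xy,y)$ and $(x,y)\mapsto(x,x\bar y)$. These maps generate a group $\Gamma$ of order six,
  whose other elements send $(x,y)$ to $(\bar xy,\bar x)$, $(\bar y,\bar x)$, $(\bar y,x\bar y)$ and $(x,y)$.
  In the alternating sum of \eqref{eq:kernel} over~$\Gamma$, the terms involving $\mathbf a$ and $\mathbf b$ cancel in pairs.
  For $\gamma\neq\mathrm{id}$, every monomial of $\gamma(\mathbf g)$ has a negative exponent. Therefore
  \[
    \mathbf g=[x^{>0}y^{>0}]\sum_{\gamma\in\Gamma}\sgn(\gamma)\,\gamma(xy)\ \mathbf e\,(\mathbf I-t\mathbf A)^{-1},
  \]
  which is D-finite.

  (c) By Lemma~\ref{lem:2}, the Taylor expansion of $\mathbf g_M(x,y)$ at the origin is an algebraic power series in $x$, $y$ and the entries of~$M$.
  Algebraic power series remain algebraic when polynomials without constant term are substituted for their variables.
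  Substituting $t\mathbf M_0,t\mathbf M_1,t\mathbf M_2$ for the three matrices gives the series $\mathbf g$ of the model.
\end{proof}

\begin{example}
  Continuing Example~\ref{ex:1}, every schedule over $\{K,K^*\}$ has an algebraic generating function.
  The theorem also covers space-inhomogeneous models. All steps of $K$ change $i+j$ by $2$ modulo~$3$, and all steps of $K^*$ change it by~$1$.
  So if the choice among $K$, $K^*$ and $K+K^*$ depends on $i+j\bmod3$, and perhaps periodically on time as well, then $F$ is algebraic.
\end{example}

\section{The Angle of a Schedule}\label{sec:4}

We now turn to the negative half of Theorem~\ref{thm:1}.

\begin{thm}\label{thm:angle}
  If $\mathcal F$ is not admissible, then there is a nonzero homogeneous polynomial $\Pi$ such that $\Pi(k)=0$
  for every schedule over $\mathcal F$ for which $F(0,0,t)$ is D-finite.
\end{thm}

For a nonzero vector $k\in\set R_{\geq0}^{\mathcal F}$, let
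\[
  L(\xi,\eta)=\sum_{S\in\mathcal F}k_S\log S(e^\xi,e^\eta).
\]
Since the step sets are nonsingular, $L$ has a positive definite Hessian and tends to $+\infty$ at infinity. So it has a unique critical point.
We define the \emph{angle} $\theta(k)\in(0,\pi)$ by
\begin{equation}\label{eq:angle}
  \cos\theta(k)=-\frac{L_{\xi\eta}}{\sqrt{L_{\xi\xi}L_{\eta\eta}}},
\end{equation}
evaluated at this point. The angle does not change when $k$ is rescaled.
We first show that D-finiteness forces $\theta(k)/\pi$ to be rational (Lemma~\ref{lem:3}),
and then that this cannot be so for all $k$ unless $\mathcal F$ is admissible (Lemma~\ref{lem:4}).

For the first step, we compare the model with a homogeneous one, to which the following result of Denisov and Wachtel~\cite{DW} applies
(see~\cite{BRS} and~\cite[Sec.~3]{BBMM} for its formulation in terms of lattice walks).
Let $P$ be a Laurent polynomial with nonnegative integer coefficients whose Newton polygon has the origin in its interior.
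View its terms as steps with multiplicities. Suppose that quarter plane walks with these steps lead from the origin to points arbitrarily far from both axes,
and from such points to the origin. Then there are $\kappa,\rho>0$ and $h\in\set N$ such that the number $\tilde e_n$ of excursions of length $n$ vanishes for $h\nmid n$, and
\begin{equation}\label{eq:dw}
  \tilde e_n\sim\kappa\,\rho^n\,n^{-1-\pi/\theta}\qquad(n\to\infty,\ h\mid n),
\end{equation}
where $\theta$ is given by \eqref{eq:angle} with $L=\log P(e^\xi,e^\eta)$.

\begin{lem}\label{lem:3}
  If $F(0,0,t)$ is D-finite for some schedule, then $\theta(k)/\pi\in\set Q$.
\end{lem}
\begin{proof}
  Let $P=S_0\cdots S_{m-1}$. Its angle is $\theta=\theta(k)$, and its steps are the blocks of $m$ consecutive steps of the model.
  Let $e_n$ be the number of excursions of length $mn$ in the model. Clearly $e_n\leq\tilde e_n$.

  Every nonsingular step set contains one of $(1,0),(1,1),(0,1)$. It also contains a step $(1,v)$ and a step $(u,1)$.
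  Let $N$ be a multiple of~$m$. After $4N$ steps of the first kind, one coordinate is at least~$2N$.
  After $N$ further steps which increase the other coordinate, we are at a point $a$ with both coordinates at least~$N$.
  The same argument for the reversed schedule gives a walk of length $5N$ from such a point $b$ to the origin. In particular, \eqref{eq:dw} applies to~$P$.

  The vector $b-a$ belongs to the group generated by the steps of~$P$. Some combination of all these steps with positive integer coefficients is zero,
  so $b-a$ is even a sum of steps of~$P$. By the Steinitz rearrangement lemma, they can be ordered so that the resulting path from $a$ to $b$
  stays within a distance $C$ of the segment $[a,b]$, where $C$ depends only on~$P$. For $N\geq C+m$, this path stays in the quarter plane
  also in the middle of each block. We obtain an excursion of the model, of some length $mn_0$, which visits $a$ at time $5N$.
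  At this moment we can insert a translate of any excursion with steps from~$P$, because both coordinates of $a$ are at least~$m$. Hence
  \[
    \tilde e_{n-n_0}\leq e_n\leq\tilde e_n\qquad(n\geq n_0).
  \]
  Let $E(t)=\sum_ne_nt^n$ and choose an integer $\ell>\pi/\theta$. By~\eqref{eq:dw}, the derivative $E^{(\ell)}(t)$ lies
  between two positive multiples of $(1-\rho t)^{\pi/\theta-\ell}$ as $t$ increases to~$1/\rho$.

  If $F(0,0,t)$ is D-finite, then so is $E^{(\ell)}$. This series has integer coefficients and a positive radius of convergence.
  By the theorem of Andr\'e, Chudnovsky and Katz, which is used in the same way in~\cite{BRS}, its minimal differential equation
  has only regular singularities with rational exponents. So $E^{(\ell)}(t)$ is asymptotic to a nonzero multiple of
  $(1-\rho t)^\beta\log^j(1-\rho t)$ with $\beta\in\set Q$ and $j\in\set N$. It follows that $\pi/\theta=\ell+\beta$ is rational.
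\end{proof}

For a single step set, the angle is known~\cite{BRS}. It is an irrational multiple of $\pi$ for the 51 classes with an infinite group.
The 23 other classes, listed in~\cite{BMM}, have the following angles.
\begin{center}
\begin{tabular}{c|c|c|c|c}
  symmetric about an axis & $T,\ T^*,\ T+T^*$ & $K,\ K^*,\ K+K^*$ & $B(x,y),\ B(y,x)$ & $G(x,y),\ G(y,x)$\\\hline
  $\pi/2$ & $\pi/3$ & $2\pi/3$ & $\pi/4$ & $3\pi/4$
\end{tabular}
\end{center}

\begin{lem}\label{lem:4}
  If $\theta(k)$ is a rational multiple of $\pi$ which does not depend on~$k$, then $\mathcal F$ is admissible.
\end{lem}
\begin{proof}
  Taking unit vectors for~$k$, we see that all members of $\mathcal F$ belong to the same column of the table.
  In the second and third columns we are done. The step sets in the last two columns have their critical point at $\xi=\eta=0$.
  Mixing $B(x,y)$ and $B(y,x)$ in equal proportions gives $\cos\theta=2/3$, and for $G$ we get $\cos\theta=-2/3$.
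  So in these columns $\mathcal F$ has only one member.

  Suppose now that $\theta=\pi/2$ and that (A1) fails. Then $\mathcal F$ contains step sets
  \[
    S_0=U_0(y)+V_0(y)(x+\bar x),\qquad S_1=U_1(x)+V_1(x)(y+\bar y),
  \]
  where $S_0$ is not invariant under $y\mapsto\bar y$ and $S_1$ is not invariant under $x\mapsto\bar x$.
  We consider only these two, and we assume that $L_{\xi\eta}$ vanishes at the critical point for all frequencies.
  This assumption is preserved by reflecting both step sets in an axis.
  The numbers $n_+$ and $n_-$ of upward and downward steps of $S_0$ lie in $\{1,2,3\}$, and they differ because $S_0$ is not symmetric.
  After a reflection, $n_+<n_-$. Likewise, we may assume that $S_1$ has fewer steps to the right than to the left.
  Then each pair $(U_i(w),V_i(w))$ is one of
  \[
    \text{type I:}\quad(w,\ \epsilon+\bar w),\quad(w+\bar w,\ \epsilon+\bar w);\qquad\qquad
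    \text{type II:}\quad(\bar w,\ w+\epsilon+\bar w),
  \]
  with $\epsilon=\epsilon_i\in\{0,1\}$.

  Let $x=e^\xi$, $y=e^\eta$, $\alpha_i=\partial_\xi\log S_i$, $\beta_i=\partial_\eta\log S_i$, $\nu_0=\partial_\eta\log V_0$ and $\nu_1=\partial_\xi\log V_1$.
  From $\alpha_0=V_0(x-\bar x)/S_0$ and $\beta_1=V_1(y-\bar y)/S_1$ we get
  $\partial_\eta\alpha_0=\alpha_0(\nu_0-\beta_0)$ and $\partial_\xi\beta_1=\beta_1(\nu_1-\alpha_1)$.
  For the frequencies $(1,\delta)$, the critical point satisfies $\alpha_0=-\delta\alpha_1$ and $\beta_0=-\delta\beta_1$, so
  \[
    0=L_{\xi\eta}/\delta=-\alpha_1(\nu_0+\delta\beta_1)+\beta_1(\nu_1-\alpha_1).
  \]
  Letting $\delta\to0$, we find $\alpha_1\nu_0=\beta_1(\nu_1-\alpha_1)$ at the critical point of~$S_0$, which is $x=1$, $y=\sqrt{n_-/n_+}>1$.
  Put $Y=y+\bar y>2$, and let $u,u',v,v'$ be the values of $U_1,U_1',V_1,V_1'$ at $x=1$. The equation becomes
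  \begin{equation}\label{eq:cov}
    (u'+v'Y)(u+vY)\,\nu_0=(y-\bar y)(uv'-u'v).
  \end{equation}
  The three possibilities for $(u,u',v,v')$ are $(1,1,1+\epsilon_1,-1)$, $(2,0,1+\epsilon_1,-1)$ and $(1,-1,2+\epsilon_1,0)$.
  In all of them $u'+v'Y<0$. Moreover, $uv'-u'v$ is negative if $S_1$ has type~I and positive if it has type~II,
  and $\nu_0$ is negative if $S_0$ has type~I and positive if it has type~II.
  So if the types agree, the two sides of \eqref{eq:cov} have opposite signs.

  If the types differ, we may exchange the coordinates and the two step sets so that $S_0$ has type~II and $S_1$ has type~I.
  Then $Y=5/\sqrt6$ and $\nu_0=(y-\bar y)/(Y+\epsilon_0)$, and \eqref{eq:cov} reads
  \[
    (Y-u')(u+vY)=(u+u'v)(Y+\epsilon_0).
  \]
  For $(u,u')=(1,1)$, the irrational parts give $1-v=1+v$. For $(u,u')=(2,0)$, we get $25v/6=2\epsilon_0$.
  Both are impossible because $v\geq1$.
\end{proof}

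It remains to pass from a nonconstant angle to a hypersurface. The point is that the degree of the algebraic number $\cos\theta(k)$ can be bounded independently of the period.

\begin{proof}[Proof of Thm.~\ref{thm:angle}]
  Normalize $k$ by $\sum_Sk_S=1$, and use all but one of its entries as coordinates on this simplex.
  The function $c(k)=\cos\theta(k)$ is continuous on the simplex and, by the implicit function theorem, analytic in its interior.
  The critical point $(e^\xi,e^\eta)$ is the only positive solution of a system of polynomial equations with coefficients in $\set Q[k]$, so $c$ is semialgebraic over~$\set Q$.
  Hence there is an irreducible polynomial $R\in\set Q[k,w]$ with $R(k,c(k))=0$ on the whole simplex.

  Let $W$ be the set of all cosines of rational multiples of $\pi$ whose degree over $\set Q$ is at most $\deg_wR$.
  This set is finite and nonempty. Put $\Pi(k)=\prod_{w\in W}R(k,w)$.
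  Consider a schedule for which $F(0,0,t)$ is D-finite. Its normalized vector $k$ is rational.
  Either $R(k,w)$ vanishes identically in~$w$, or $c(k)$ has degree at most $\deg_wR$ and then belongs to $W$ by Lemma~\ref{lem:3}.
  In both cases $\Pi(k)=0$.

  If $\Pi$ were the zero polynomial, then $R(k,w_0)$ would vanish identically for some $w_0\in W$.
  Being irreducible, $R$ would be a constant multiple of the minimal polynomial of~$w_0$.
  By continuity, $c$ would be constant and equal to a conjugate of~$w_0$, which is again the cosine of a rational multiple of~$\pi$.
  This contradicts Lemma~\ref{lem:4}. Homogenizing $\Pi$ with respect to $\sum_Sk_S$ completes the proof.
\end{proof}

\begin{example}
  Continuing Example~\ref{ex:1}, consider a schedule with $k_0>0$ copies of $x+\bar x+y+\bar y$ and $k_1>0$ copies of~$G$.
  The critical point is $\xi=\eta=0$, and
  \[
    \cos^2\theta=\frac{k_1^2}{(k_0+k_1)(k_0+2k_1)}.
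  \]
  This is a rational number strictly between $0$ and~$1/2$. By Niven's theorem, $\theta/\pi$ can only be rational if it equals $1/4$,
  that is, if $k_0^2+3k_0k_1-2k_1^2=0$. This equation has discriminant~$17$. So no schedule using both step sets has a D-finite generating function.
\end{example}

\section{Models with a Redundant Restriction}\label{sec:5}

Many of the models in~\cite{BK} involve step sets which are not nonsingular, and they can be D-finite for a different reason.
The notion of dimension in~\cite{BK} detects when one restriction is implied by the other. For algebraicity,
it is enough that this is true up to a bounded error. We consider models with states as in Section~\ref{sec:3}, now with steps of any size.
A \emph{cycle} is a sequence of steps which leads from a reachable state back to the same state, regardless of the boundary.

\begin{thm}\label{thm:red}
  Let $(\alpha,\beta)\neq(0,0)$ be integers which are not both positive. If the total displacement $(u,v)$ of every cycle
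  satisfies $\alpha u+\beta v\geq0$, then $F$ is algebraic.
\end{thm}
\begin{proof}
  Let $\ell=\alpha i+\beta j$ be evaluated at the current position $(i,j)$. Removing cycles from a sequence of steps leaves a sequence of bounded length.
  So there is a constant $C$ such that $\ell$ never falls by more than $C$ below an earlier value. In particular, $\ell\geq-C$ throughout.
  After exchanging the coordinates if necessary, there are two cases.

  If $\alpha<0$ and $\beta\leq0$, then $i$ is bounded in the quarter plane. We record it in the state,
  and the restriction $i\geq0$ becomes a condition on the state.

  If $\alpha>0\geq\beta$, we record $\ell$ in the state until it reaches a value of at least~$C$, and from then on only the fact that this has happened.
  Afterwards, we always have $\alpha i\geq|\beta|j$, so $j\geq0$ implies $i\geq0$.
  Before, the restriction $i\geq0$ means $\ell+|\beta|j\geq0$. For $\beta=0$, this is a condition on the state.
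  For $\beta<0$, it is a condition on the state and on~$j$ which holds automatically for $j\geq C$.

  In all cases, we obtain a model with finitely many states in the half-plane $j\geq0$, in which some steps are also forbidden
  at finitely many heights. Since $[y^j]\mathbf f=\Delta^j\mathbf f-y\Delta^{j+1}\mathbf f$, its functional equation
  has the form \eqref{eq:half} with $\set K=\set Q(x)$. Hence $F$ is algebraic.
\end{proof}

\section{The Models of Period Two}\label{sec:6}

The tables of~\cite{BK} concern pairs $(S_0,S_1)$ of nonempty small step sets, where the index is the parity of the time or of $i+j$.
We denote steps by compass directions. The largest equations guessed there belong to models which we can now treat without any computation.

\begin{example}
  The time-inhomogeneous model with $S_0=\{\mathrm{N,S,W,E}\}$ and $S_1=\{\mathrm{W,N,E,SE,SW}\}$ has a guessed equation of order 28 and degree~1256.
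  Both step sets are invariant under $x\mapsto\bar x$, so $F$ is D-finite by Theorem~\ref{thm:sym}.

  The space-inhomogeneous model with $S_0=\{\mathrm{SW,N,NE}\}$ and $S_1=\{\mathrm{SW,S,NE,E,SE}\}$ has a guessed equation of order 24 and degree~1183.
  Its simple cycles are the diagonal steps SW, NE, SE and the combinations of N with S or~E. All of them satisfy $u-v\geq0$,
  so $F$ is algebraic by Theorem~\ref{thm:red}.
\end{example}

To see how far our criteria reach, we count some of the $255^2$ pairs which they cover. Each row below counts only pairs that do not belong to an earlier row of its table,
and the numbers result from inclusion-exclusion. By the \emph{diagonal test} we mean Theorem~\ref{thm:red} with $(\alpha,\beta)=(1,-1)$, $(-1,1)$ or $(-1,-1)$.
For the time-inhomogeneous models, we find:
\begin{center}\small
\begin{tabular}{p{8.2cm}|r}
  $S_0$ contains none of N, NE, E, so $F=1$ & $31\cdot255=7905$\\
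  $S_0$ or $S_1$ lies on one side of the square $[-1,1]^2$ & $11\cdot255+213\cdot24=7917$\\
  both are symmetric about the same coordinate axis & $2\cdot25^2-7^2=1201$\\
  both lie in the same half-plane bounded by an axis & $2\cdot384+2\cdot264-12=1284$\\
  both lie in $u\geq v$, or both in $u\leq v$ & $2(18^2-68)-1=511$\\
  the diagonal test applies & $2\cdot256-2+128=638$\\\hline
  total & 19456
\end{tabular}
\end{center}
The third row is covered by Theorem~\ref{thm:sym}, and the second and the last three by Theorem~\ref{thm:red}.
For the space-inhomogeneous models, we find:
\begin{center}\small
\begin{tabular}{p{8.2cm}|r}
  $S_0$ contains none of N, NE, E, so $F=1$ & $31\cdot255=7905$\\
  $S_0$ has only diagonal steps and is not $\{\mathrm{NW,NE,SE}\}$ & $7\cdot255=1785$\\
  $S_0$ has a non-diagonal step and the diagonal test applies & $13512-1202+40=12350$\\
  $S_0$ has a non-diagonal step, all diagonal steps occur, and both sets are symmetric about the same coordinate axis & $2\cdot473-33=913$\\\hline
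  total & 22953
\end{tabular}
\end{center}
In the second row, the odd state is never reached, and $S_0$ is either symmetric or passes the diagonal test.

Up to exchanging $x$ and~$y$, these pairs represent at least 9728 and 11477 of the 32993 classes.
Before guessing, Buchacher and Kauers discarded 7623 time-inhomogeneous and 9087 space-inhomogeneous classes as trivial, of low dimension, or homogeneous.
Among the classes they kept, therefore, at least 2105 time-inhomogeneous and 2390 space-inhomogeneous ones are D-finite.
They had guessed equations for 2603 and 3784, respectively. Our counts are only lower bounds, and we have not compared the two lists model by model.

We do not know whether the exceptional set in Theorem~\ref{thm:1} contains any D-finite schedule whose step sets do not form an admissible family.
The angle alone cannot decide this: the schedule $(G,B)$, for instance, has $\theta=\pi/2$. It would be interesting to settle this case,
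and to find a counterpart of Theorem~\ref{thm:1} for space-inhomogeneous walks.

\end{document}
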